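# Explosive condensation on arbitrary graphs: a resistance criterion and sharp relaxation times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the mass transport model in which a particle crosses an edge from $x$ to $y$ at rate $\eta_x^\gamma(d+\eta_y^\gamma)$, with $\gamma>2$ and any supercritical density. Chau, Connaughton and Grosskinsky argued heuristically that it equilibrates in vanishing time for $\gamma>3$ on a ring and for $\gamma>2$ in higher dimensions. They asked what happens on graphs with bottlenecks. We give an exact criterion, in terms of the relaxation time, for every connected graph of bounded degree. If the graph has $L$ sites and maximal effective resistance $R$, the relaxation time vanishes if and only if $R=o(L^{\gamma-2})$. Its order is $RL^{2-\gamma}$ for $2<\gamma<3$ and $1/L$ for $\gamma>4$. On critical random trees the threshold is $\gamma=5/2$, and below it the time to form a condensate from a homogeneous state diverges.

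## 1 Introduction

Clusters that exchange particles at a rate increasing with their size can run away. For the kernel $(ij)^\gamma$ with $\gamma>2$, mean-field theory predicts that an infinite cluster appears at once [1]. For rapidly growing kernels the rate equations then have no solution [2]. Waclaw and Evans [3,4] found a lattice version of this effect. In their totally asymmetric model the time needed to build a condensate decreases with the system size, a phenomenon they named explosive condensation.

Chau, Connaughton and Grosskinsky [5] turned to symmetric dynamics, where clusters diffuse. Using scaling arguments and simulations, they located the threshold on a ring at $\gamma=3$, with a time scale $L^{3-\gamma}$ below it. They expected explosion for all $\gamma>2$ in higher dimensions. They left open whether graphs with bottlenecks and large cover times, random graphs in particular, can suppress it.

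The closest rigorous work concerns related models. Mean-field limits with superlinear rates are known for $\gamma\le 3/2$ [6]. For the inclusion process, which is the case $\gamma=1$, the motion and merging of condensates are described in [7,8], and the spectral gap on general graphs is studied in [9]. For the condensing zero-range process, relaxation around a fixed condensate is bounded in [10]. None of these results covers $\gamma>2$.

Here we replace the lattice thresholds of [5] by one criterion for all bounded-degree graphs. For $2<\gamma<3$ we prove
$$t_{\rm rel}\asymp RL^{2-\gamma}\asymp t_{\rm hit}/L^{\gamma-1},$$
where $t_{\rm rel}$ is the inverse spectral gap and $t_{\rm hit}$ is the maximal mean hitting time of a single random walk. The geometry therefore enters only through the hitting time, and every threshold between 2 and 3 occurs. For $\gamma>3$ the relaxation time vanishes on every such graph. We also find a second transition, to $t_{\rm rel}\asymp1/L$, which on the ring lies at $\gamma=4$.

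The time scale used in [5] is the first time $T_{SS}$ at which a full condensate is present. We bound it above in terms of $t_{\rm rel}$, and below from the homogeneous initial states of [5]. The lower bound answers their question for $T_{SS}$ as well. We do not prove that $T_{SS}\to0$ from those states, nor the logarithmic laws proposed for it. The sharp results concern $t_{\rm rel}$.

Three ideas are borrowed. A condensate refreshes the sites it passes, like a lamplighter, and Peres and Revelle [11] identified the hitting time as the relaxation time of lamplighter walks. The background is compared with a product measure, as in [10]. Many clusters are handled by moving one while the others act as traps, in the spirit of Dyson's bound for the hard-sphere gas [12].

Section 2 defines the model and gives two basic estimates. Section 3 states and proves the results, following the stages of condensation. Section 4 is a summary.

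## 2 The model

### 2.1 Definition and notation

Let $\Lambda$ be a connected graph with $L$ sites and degrees at most $\Delta$. Site $x$ holds $\eta_x$ particles. For each ordered pair of neighbours $x\sim y$, one particle moves from $x$ to $y$ at rate
$$c(\eta,x,y)=\eta_x^\gamma(d+\eta_y^\gamma),\qquad \gamma>2,\quad d>0,$$
and the new configuration is $\eta^{x,y}$. On the ring this is the model of [5], up to a factor 2 in time.

We need some standard facts on electrical networks [13]. Give every edge unit resistance. Write $R(x,y)$ for the effective resistance, $R=\max_{x,y}R(x,y)$, and $I(u)=\sum_e(\nabla_eu)^2$ for the energy of a function on $\Lambda$. For $x\ne y$,
$$(u(x)-u(y))^2\le R(x,y)\,I(u),\qquad 1/\Delta\le R(x,y)\le{\rm dist}(x,y).\tag{1}$$
Let $E_x\tau_A$ be the mean hitting time of $A$ for the random walk that crosses each edge at rate 1. The commute time identity gives $t_{\rm hit}\asymp LR$.

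For $\zeta\in[0,1]$, let $R_\zeta$ be the smallest number with the following property: *among any $n\ge2$ sites there are two with $R(x,y)\le R_\zeta(L/n)^\zeta$.* Then $R_0=R$. A tour around a spanning tree has length less than $2L$, so $R_1\le2$. It follows that
$$1/\Delta\le R_\zeta\le2R^{1-\zeta},\qquad R\le R_\zeta(L/2)^\zeta.\tag{2}$$

### 2.2 Stationary distributions

Define $w(0)=1$, $w(n)=\prod_{k=1}^n\frac{(k-1)^\gamma+d}{k^\gamma}$ and
$$a(n)=w(n)(d+n^\gamma)=w(n+1)(n+1)^\gamma=d\prod_{k=1}^n(1+dk^{-\gamma}).$$
Thus $a(n)\asymp1$ and $w(n)\asymp(1+n)^{-\gamma}$. Let $\nu$ be the probability distribution proportional to $w$. Its mean is the critical density $\rho_c<\infty$.

Fix $\rho>\rho_c$, take $N=\lfloor\rho L\rfloor$ particles, and put $\delta=(\rho-\rho_c)/8$. Constants $c,C$, including those implicit in $\asymp$, depend only on $\gamma,d,\rho,\Delta,\zeta$. Throughout, $L$ is large in terms of these parameters.

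The process is reversible for the measure $\pi$ obtained by conditioning $\nu^{\Lambda}$ on $\sum_x\eta_x=N$. We write $\pi[F;\mathcal A]$ for the expectation of $F\mathbf 1_{\mathcal A}$. The Dirichlet form and the relaxation time are
$$\mathcal E(f)=\sum_e\mathcal E_e(f),\qquad \mathcal E_{\{x,y\}}(f)=\pi\big[c(\eta,x,y)(f(\eta^{x,y})-f(\eta))^2\big],\qquad t_{\rm rel}=\sup_f\frac{{\rm Var}_\pi f}{\mathcal E(f)}.$$

The first lemma is the usual one-big-jump estimate (cf. [14]), in a form that allows tilting. For $\theta\in[0,1]$ let $\nu_\theta(n)\propto\nu(n)(1-\theta)^{2n}$, with $0^0=1$.

**Lemma 1.** *Let $X_1,\dots,X_\ell$ be independent with laws $\nu_{\theta_i}$. Let $\ell$ be large and $n\ge(\rho_c+\delta)\ell$. Then $P(\sum X_i=n)\le C\ell n^{-\gamma}$. If at least $\ell/4$ of the $\theta_i$ vanish, then also $P(\sum X_i=n)\ge c\ell n^{-\gamma}$.*

*Proof.* Each $\nu_\theta$ is stochastically dominated by $\nu$ and satisfies $\nu_\theta(k)\le C(1+k)^{-\gamma}$. So for fixed $\beta>0$, outcomes with sum $n$ and some $X_i\ge\beta n$ have probability at most $C\ell(\beta n)^{-\gamma}$.

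For the other outcomes, fix $1<p<\min(2,\gamma-1)$ and put $s=A(\log n)/n$, where $A\beta<p-1$. Since $e^u\le1+u+u^pe^u$ for $u\ge 0$,
$$Ee^{s\min(X_i,\beta n)}\le1+s\rho_c+Cs^pn^{A\beta}\le1+s(\rho_c+\delta/2).$$
By Markov's inequality these outcomes have probability at most $\exp\{-s(n-(\rho_c+\delta/2)\ell)\}$. This is at most $n^{-\gamma}$ if $A$ is chosen large and then $\beta$ small.

For the lower bound, take $i$ with $\theta_i=0$. With probability at least $1/2$, the other variables have sum at most $(\rho_c+\delta/2)\ell$ and maximum below $\delta\ell/2$. Given this, $X_i$ completes the sum to $n$ with probability at least $cn^{-\gamma}$. The resulting events are disjoint for different $i$. ∎

### 2.3 Exchange across one edge

For $e=\{x,y\}$ let $T_e=\eta_x+\eta_y$. Let $O_e(\eta)$ be the oscillation (maximum minus minimum) of $f$ over all ways of sharing $T_e$ between $x$ and $y$, with the other sites fixed. The next lemma says that any rearrangement on an edge is available at rate $T_e^{\gamma-1}$.

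**Lemma 2.** $\pi[T_e^{\gamma-1}O_e^2]\le C\,\mathcal E_e(f)$.

*Proof.* Condition on the other sites, with $T_e=T\ge1$, and write $f_k$ for the value of $f$ when $\eta_x=k$. The conditional law is $w(k)w(T-k)/Z_T$, where $Z_T\asymp T^{-\gamma}$. The conditional Dirichlet form is
$$Z_T^{-1}\sum_{k=0}^{T-1}a(k)a(T-1-k)(f_{k+1}-f_k)^2\ge cT^\gamma\sum_k(f_{k+1}-f_k)^2.$$
By Cauchy–Schwarz the right side is at least $cT^{\gamma-1}O_e^2$. ∎

## 3 Main results on relaxation and condensation

**Theorem 1.** *Let $\gamma>2$ and $\rho>\rho_c$, and let $\zeta\in[0,1]$ satisfy $\gamma\ne3+\zeta$. On every connected graph with degrees at most $\Delta$,*
$$c\,\max\{RL^{2-\gamma},\,L^{-1}\}\ \le\ t_{\rm rel}\ \le\ C\,R_\zeta\max\{L^{2+\zeta-\gamma},\,L^{-1}\}.$$

**Corollary 1.** *Along any sequence of such graphs with $L\to\infty$:*

1. *$t_{\rm rel}\asymp RL^{2-\gamma}$ if $2<\gamma<3$.*
2. *$t_{\rm rel}\asymp1/L$ if $\gamma>4$.*
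3. *For every $\gamma>2$, $t_{\rm rel}\to0$ if and only if $R=o(L^{\gamma-2})$.*

*Proof.* Take $\zeta=0$ for the first claim and $\zeta=1$ for the second. The first claim gives the third when $\gamma<3$. For $\gamma=3$, the choice $\zeta=1/2$ and (2) give $cR/L\le t_{\rm rel}\le C\sqrt{R/L}$. For $\gamma>3$ the condition holds automatically, since $R\le L$. In that case $t_{\rm rel}\to0$ follows with $\zeta=1$, or with $\zeta=1/2$ if $\gamma=4$. ∎

On the ring $R\asymp L$. On the two-dimensional torus $R\asymp\log L$ and $R(x,y)\le C\log(1+{\rm dist}(x,y))$, so $R_\zeta\le C$ for each $\zeta>0$. In higher dimensions and on expanders $R\asymp1$. Theorem 1 therefore gives the following orders for $t_{\rm rel}$, where $L$ is always the total number of sites.

| Graph | $2<\gamma<3$ | $3<\gamma<4$ | $\gamma>4$ |
|---|---|---|---|
| Ring | $L^{3-\gamma}$ | $L^{3-\gamma}$ | $L^{-1}$ |
| Two-dimensional torus | $L^{2-\gamma}\log L$ | $L^{-1}$ | $L^{-1}$ |
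| Tori of dimension $\ge3$, expanders | $L^{2-\gamma}$ | $L^{-1}$ | $L^{-1}$ |

On the ring $t_{\rm rel}\asymp1$ at $\gamma=3$. In the other boundary cases of the table $t_{\rm rel}=L^{-1+o(1)}$. Attaching a path of length $L^\zeta$ to an expander produces any threshold $2+\zeta\in(2,3)$.

As in [5], let
$$T_{SS}=\inf\{t\ge0:\max_x\eta_x(t)\ge(\rho-\rho_c)L\}.$$
We call an initial state *homogeneous* if the particles are placed independently and uniformly, or if $\rho$ is an integer and $\eta\equiv\rho$.

**Theorem 2.**

*(a) If the initial law is at most $e^H\pi$, then $E\,T_{SS}\le C(1+H)\,t_{\rm rel}$. One can always take $H=CL$.*

*(b) Suppose $\Lambda$ is covered by nonempty sets $A_i$, with $A_i\subset U_i$ and $|U_i|\le\epsilon_0L$, where $\epsilon_0=(\rho-\rho_c)/(4\rho)$. Let $\mathcal C$ be the sum over $i$ of the effective conductances between $A_i$ and $\Lambda\setminus U_i$. From a homogeneous initial state,*
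$$P(T_{SS}\le t)\le C\,\mathcal C\,(L^{\gamma-2}t+L^{-2}).$$

By (a), for $\gamma>4$ the mean of $T_{SS}$ is bounded uniformly over all graphs and initial states. On the ring, a cover by arcs has $\mathcal C\le C/L$, so (b) gives the lower bound $L^{3-\gamma}$ predicted in [5].

**Corollary 2.** *Let $\Lambda$ be a critical Galton–Watson tree conditioned to have $L$ sites, whose offspring law is bounded and has positive variance.*

1. *For $2<\gamma<3$, $t_{\rm rel}/L^{5/2-\gamma}$ is tight in $(0,\infty)$. Moreover, $t_{\rm rel}\to0$ in probability if and only if $\gamma>5/2$.*
2. *From a homogeneous state, $\lim_{s\to0}\limsup_{L\to\infty}P(T_{SS}\le sL^{5/2-\gamma})=0$. In particular $T_{SS}\to\infty$ in probability for $\gamma<5/2$.*

For the upper bound in Theorem 1 we distinguish three kinds of configuration. The excess mass may sit in small clusters, in several large clusters, or in one condensate. The next three subsections treat these in turn, for an arbitrary function $f$.

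### 3.1 Nucleation

If small clusters hold too much mass, a number of order $L$ of separate regions can each correct this. That produces the factor $1/L$.

**Proposition 1.** *Let $\mathcal B_K=\{\sum_x\eta_x\mathbf 1\{\eta_x<K\}>(\rho_c+3\delta)L\}$. For all $K\ge1$, $\epsilon>0$ and large $L$,*
$$\pi[f^2;\mathcal B_K]\le C_{K,\epsilon}L^{-1}\mathcal E(f)+\epsilon\,\pi[f^2].$$

*Proof.* Partition $\Lambda$ into connected cells with between $\ell$ and $(\Delta+1)\ell$ sites. To do so, root a spanning tree and repeatedly cut off a minimal subtree with at least $\ell$ sites. Attach any remainder to an adjacent cell.

Call the mass on sites with $\eta_x<K$ the *small mass*, and put $A=K\rho/\delta$. A cell $B$ is *crowded* if its small mass is at least $(\rho_c+\delta)|B|$ and its total mass is at most $A|B|$.

Cells with total mass above $A|B|$ cover at most $\delta L/K$ sites, so they hold small mass at most $\delta L$. The other uncrowded cells hold small mass at most $(\rho_c+\delta)L$. On $\mathcal B_K$, crowded cells therefore hold small mass at least $\delta L$ and cover at least $\delta L/K$ sites.

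Condition on the configuration outside $B$. This fixes the mass $n$ in $B$, and the cell can be crowded only if $(\rho_c+\delta)|B|\le n\le A|B|$. By Hoeffding's inequality and Lemma 1, its conditional probability of being crowded is at most
$$\frac{e^{-2\delta^2|B|/K^2}}{c|B|(A|B|)^{-\gamma}}\le\epsilon',$$
where $\epsilon'$ is as small as we wish if $\ell$ is large.

The dynamics inside $B$ is irreducible, and only finitely many pairs of a cell shape and a mass $n\le A|B|$ occur. These chains thus obey a common Poincaré inequality. Splitting $f$ into its conditional mean and a remainder gives
$$\pi[f^2;B\text{ crowded}]\le C_{K,\ell}\sum_{e\subset B}\mathcal E_e(f)+2\epsilon'\pi[f^2].$$
Multiply by $|B|$, sum over cells and divide by $\delta L/K$. The choice $\epsilon'=\epsilon\delta/(2K)$ completes the proof. ∎

### 3.2 Coarsening

For an integer $m\ge1$ let $S_m=\{x:\eta_x\ge m\}$ and $n_m=|S_m|$. The clusters in $S_m$ move at rate at least of order $m^{\gamma-1}$, and merging two of them increases the stationary weight. The following estimate holds however they are arranged.

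**Proposition 2.** *For all $m\ge1$ and $k\ge2$,*
$$\pi[f^2;n_m\ge k]\le C\,\frac{R_\zeta(L/k)^{1+\zeta}}{k\,m^{\gamma-1}}\,\mathcal E(f)+C\,\frac{Lm^{1-\gamma}}{k}\,\pi[f^2].$$

*Proof.* For $S\subset\Lambda$ define
$$g(S)=\pi[f^2;S_m=S]^{1/2},\qquad D_e(S)=\pi[T_e^{\gamma-1}O_e^2;S_m=S].$$
Put $p_n=\sum_{|S|=n}g(S)^2$ and $D_n=\sum_{|S|=n}\sum_eD_e(S)$. By Lemma 2, $\sum_nD_n\le C\mathcal E(f)$.

*Step 1: moving and merging.* Fix a nonempty set $A$, and let $u(x)=g(A\cup\{x\})$ for $x\notin A$. Suppose $e=\{x,y\}$ is disjoint from $A$. Swapping $\eta_x$ and $\eta_y$ preserves $\pi$ and maps $\{S_m=A\cup\{x\}\}$ onto $\{S_m=A\cup\{y\}\}$. The triangle inequality in $L^2(\pi)$ gives
$$(u(x)-u(y))^2\le m^{1-\gamma}D_e(A\cup\{x\}).\tag{3}$$

Now suppose $x\notin A$ and $y\in A$. Moving all particles from $x$ to $y$ maps a configuration $\eta$ with $S_m=A\cup\{x\}$ to a configuration $\eta'$ with $S_m=A$. We have $f(\eta)^2\le2f(\eta')^2+2O_e(\eta')^2$. The preimages of $\eta'$ have total probability
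$$\pi(\eta')\sum_{\substack{i+j=T_e\\ i,j\ge m}}\frac{w(i)w(j)}{w(T_e)}\le Cm^{1-\gamma}\pi(\eta').$$
Hence
$$u(x)\le b+Cm^{1-\gamma}D_e(A)^{1/2},\qquad b=Cm^{(1-\gamma)/2}g(A).\tag{4}$$

*Step 2: one cluster among traps.* Let $v=(u-b)_+$ off $A$ and $v=0$ on $A$. Let $h(x)=E_x\tau_A$, whose Laplacian equals $-1$ off $A$. Set $v^2/h=0$ on $A$. Summation by parts gives the Hardy inequality
$$\sum_{x\notin A}\frac{v(x)^2}{h(x)}=\sum_e\nabla_eh\,\nabla_e(v^2/h)\le I(v),$$
where the last bound holds edge by edge. Since $u^2\le2v^2+2b^2$, for every $t>0$ we have
$$\sum_{x\notin A:\,E_x\tau_A\le t}u(x)^2\le2t\,I(v)+2Lb^2.$$
Bound $I(v)$ using (3) and (4), and sum over all $A$ with $n-1$ elements. This yields
$$\sum_{|S|=n}g(S)^2\,\#\{x\in S:E_x\tau_{S\setminus x}\le t\}\le Ct\,m^{1-\gamma}(D_n+D_{n-1})+CLm^{1-\gamma}p_{n-1}.\tag{5}$$

*Step 3: half of the clusters are quickly trapped.* Let $|S|=n\ge2$. By symmetry of the killed Green function,
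$$E_x\tau_{S\setminus x}=R(x,S\setminus x)\sum_yP_y(\text{the walk first hits }S\text{ at }x).$$
The sums on the right add up to $L$ as $x$ runs through $S$. So at most $n/4$ of them exceed $4L/n$.

Also, at most $n/4$ sites $x\in S$ have $R(x,S\setminus x)>R_\zeta(4L/n)^\zeta$. For $n\le8$ there are none, by (2). For $n>8$, a larger set of such sites would contradict the definition of $R_\zeta$.

With $t=R_\zeta(4L/n)^{1+\zeta}$, the count in (5) is therefore at least $n/2$. Divide (5) by $n/2$ and sum over $n\ge k$. ∎

### 3.3 A single condensate

Let $\mathcal K=\{N-\max_x\eta_x\le(\rho_c+4\delta)L\}$.

**Proposition 3.** *After a suitable constant is subtracted from $f$,*
$$\pi[f^2;\mathcal K]\le CRL^{2-\gamma}\mathcal E(f)+o(1)\,\pi[f^2],$$
*where $o(1)\to0$ as $L\to\infty$, uniformly in $f$ and in the graph.*

*Proof. Step 1: a lamplighter inequality.* Under the measure $\mu$, choose a uniform site $x$, and then independent variables $\xi_y$, $y\ne x$, with law $\nu$. For $y\sim x$, let $\xi^{(y)}$ be obtained by moving the value $\xi_y$ to site $x$. For $F\in L^2(\mu)$ put
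$$\mathcal S=\mu\Big[\sum_{y\sim x}\big(F(y,\xi^{(y)})-F(x,\xi)\big)^2\Big],\qquad \mathcal V=\mu\Big[\sum_{y\sim x}{\rm Var}_{\xi_y}F\Big].$$
We claim that
$${\rm Var}_\mu F\le2L(R\,\mathcal S+\mathcal V).\tag{6}$$

Take an orthonormal basis $\psi_0=1,\psi_1,\dots$ of $L^2(\nu)$ and expand
$$F(x,\xi)=\sum_{\alpha:\,\alpha_x=0}u_\alpha(x)\prod_{y\ne x}\psi_{\alpha_y}(\xi_y).$$
The function $u_\alpha$ is defined off the support $A_\alpha$ of $\alpha$. Let $I_\alpha$ be its energy on the edges disjoint from $A_\alpha$. For $\alpha\ne0$, let $b_\alpha$ be the maximum of $|u_\alpha|$ over the sites adjacent to $A_\alpha$. Parseval's identity gives
$$\mathcal S\ge\frac1L\sum_\alpha I_\alpha,\qquad\mathcal V\ge\frac1L\sum_{\alpha\ne0}b_\alpha^2.$$

For $\alpha\neq0$, extend $(|u_\alpha|-b_\alpha)_+$ by zero to $A_\alpha$. The extension has energy at most $I_\alpha$, so (1) gives $u_\alpha(x)^2\le2RI_\alpha+2b_\alpha^2$. Also by (1), the variance of $u_0$ at a uniform site is at most $RI_0$. Summing over $\alpha$ proves (6).

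*Step 2: comparison.* Write $|\xi|=\sum_y\xi_y$. Let $\phi$ equal 1 up to $(\rho_c+4\delta)L$, equal 0 from $(\rho_c+5\delta)L$ on, and be linear in between. When $\phi(|\xi|)>0$, let $\eta(x,\xi)$ be the configuration with background $\xi$ and with $N-|\xi|\ge\delta L$ particles at $x$. By Lemma 1,
$$\pi(\eta(x,\xi))\asymp\mu(x,\xi).$$
Each configuration arises from at most $\rho/\delta$ pairs $(x,\xi)$.

Set $F(x,\xi)=\phi(|\xi|)f(\eta(x,\xi))$, and subtract a constant from $f$ so that $\mu[F]=0$. Then $\pi[f^2;\mathcal K]\le C\,{\rm Var}_\mu F$.

The move in $\mathcal S$ preserves $|\xi|$ and rearranges a single edge with $T_e\ge\delta L$. Lemma 2 gives $\mathcal S\le CL^{1-\gamma}\mathcal E(f)$.

For $\mathcal V$, let a subscript denote the value of $\xi_y$, so that ${\rm Var}_{\xi_y}F=\sum_{j<k}\nu(j)\nu(k)(F_k-F_j)^2$. We have $F_k-F_j=\phi_k(f_k-f_j)+(\phi_k-\phi_j)f_j$, and this vanishes if $\phi_j=0$. Otherwise
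$$(F_k-F_j)^2\le2O_{\{x,y\}}^2+2\min\{1,k/(\delta L)\}^2f_j^2,$$
with $O_{\{x,y\}}$ evaluated at the configuration with $\xi_y=j$. Consequently
$$\mathcal V\le CL^{1-\gamma}\mathcal E(f)+C\sum_k\nu(k)\min\{1,k/(\delta L)\}^2\,\pi[f^2].$$
The last sum is $o(1/L)$ by dominated convergence, because $\nu$ has a finite mean. Insert both estimates in (6) and use $R\ge1/\Delta$. ∎

### 3.4 The upper bound on the relaxation time

Fix $0<\alpha<\min\{\gamma-2,\ |3+\zeta-\gamma|/3\}$. For powers of two $m\le N$, define
$$q_m=\kappa\big(m^{-\alpha}+(m/L)^\alpha\big),\qquad k_m=1+\lceil q_mL/m\rceil.$$
Here $\kappa>0$ is a constant small enough that $2\sum_mq_m\le\delta$. Let $K$ be a power of two.

Suppose that $\mathcal B_K$ fails and that $n_m<k_m$ for all $m\ge K$. Apart from one most occupied site, fewer than $q_mL/m$ sites then hold $m$ or more particles. Among these other sites, those with at least $K$ particles carry mass at most $\sum_m2m\cdot q_mL/m\le\delta L$. Hence $\mathcal K$ holds, and
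$$\mathcal K^c\subset\mathcal B_K\cup\bigcup_{m\ge K}\{n_m\ge k_m\}.$$

Proposition 2 gives
$$\pi[f^2;n_m\ge k_m]\le C\,\frac{R_\zeta}{L}\,\frac{m^{3+\zeta-\gamma}}{q_m^{2+\zeta}}\,\mathcal E(f)+C\,\frac{m^{2-\gamma}}{q_m}\,\pi[f^2].$$
Since $q_m\ge\kappa m^{-\alpha}$, the coefficients of $\pi[f^2]$ sum to at most $1/4$ over $m\ge K$, provided $K$ is a large constant.

The coefficients of $\mathcal E(f)$ are bounded by a geometric series. Use $q_m\ge\kappa m^{-\alpha}$ if $\gamma>3+\zeta$, and $q_m\ge\kappa(m/L)^\alpha$ if $\gamma<3+\zeta$. In either case their sum is at most $C\tau$, where
$$\tau=R_\zeta\max\{L^{2+\zeta-\gamma},L^{-1}\}.$$

By (2), both $1/L$ and $RL^{2-\gamma}$ are at most $C\tau$. Shift $f$ as in Proposition 3, and apply Proposition 1 with $\epsilon=1/4$. Together the three propositions give
$$\pi[f^2]\le C\tau\,\mathcal E(f)+\big(\tfrac12+o(1)\big)\pi[f^2].$$
Since ${\rm Var}_\pi f\le\pi[f^2]$, the upper bound in Theorem 1 follows. ∎

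### 3.5 The lower bound on the relaxation time

First let $f$ be the indicator of a configuration with all $\eta_x\le\lceil\rho\rceil$. This configuration is left at rate at most $CL$, and by Lemma 1 its probability is exponentially small. Hence $t_{\rm rel}\ge c/L$.

For the bound $cRL^{2-\gamma}$ we use a test function that keeps one remote site empty. It suppresses clusters near that site, the larger ones at greater distance.

*The test function.* Choose sites $o,o'$ with $R(o,o')=R$. Let $u$ be the voltage of the unit current between them, with $u(o)=0$ and $u(o')=R$. Then $|\nabla_eu|\le1$ and $I(u)=R$. Exchanging the roles of $o$ and $o'$ if necessary, we may assume $u\ge R/2$ on at least half of the sites. Put
$$v=\min\Big\{1,\frac{1+u}{1+R/2}\Big\}.$$
Neighbouring values of $v$ differ by a factor at most 2. Also $I(v)\le4/R$ and $v_x\le2(1+{\rm dist}(o,x))/R$.

Fix an integer $r\ge2/(\gamma-2)$. Let $B$ be the ball of radius $r$ around $o$, so $|B|\le C$. Define
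$$\sigma_x=\min\Big\{L+1,\ v_x^{-r}(L+1)^{(1-{\rm dist}(o,x)/r)_+}\Big\},\qquad\theta_x=\frac{\sigma_x-1}{L}\in[0,1].$$
Then $\theta_o=1$, and $\theta$ vanishes on at least $L/3$ sites. Let
$$f_0=\prod_x(1-\theta_x)^{\eta_x},\qquad\chi=\Big(1-\frac1{\delta L}\sum_{x\in B}\eta_x\Big)_+,\qquad f=\chi f_0.$$

*Its variance.* After normalisation, $f_0^2\pi$ is the law of independent variables with laws $\nu_{\theta_x}$, conditioned on their sum being $N$. By Lemma 1, $B$ is empty under this law with probability at least $c$. Thus $\pi[f^2]\ge c\,\pi[f_0^2]$.

The function $f$ vanishes unless $\eta_o=0$, and Lemma 1 gives $\pi(\eta_o=1)\ge c$. By Cauchy–Schwarz, $\pi[f]^2\le(1-c)\pi[f^2]$. Therefore
$${\rm Var}_\pi f\ge c\,\pi[f_0^2].\tag{7}$$

*Its Dirichlet form.* Fix $e=\{x,y\}$ and write $\sigma_e=\min(\sigma_x,\sigma_y)$. Let $\partial B$ be the set of edges with exactly one endpoint in $B$. For independent variables with laws $\nu_{\theta_z}$, let $\Sigma$ be the total sum and $\Sigma'$ the sum without $x$ and $y$.

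The transition between $(\eta_x,\eta_y)=(j+1,k)$ and $(j,k+1)$ has weight $a(j)a(k)\le C$. It changes $\chi$ only if $e\in\partial B$, and then by at most $1/(\delta L)$. The normalising constants of the two tilted weights are at least 1. Hence
$$\frac{\mathcal E_e(f)}{\pi[f_0^2]}\le C\,\frac{(\sigma_x-\sigma_y)^2+\mathbf 1_{e\in\partial B}}{L^2}\sum_{j,k}(1-\theta_x)^{2j}(1-\theta_y)^{2k}\,\frac{P(\Sigma'=N-1-j-k)}{P(\Sigma=N)}.$$
If $e\subset B$, the terms with $j+k\ge\delta L$ can be omitted, since $\chi=0$ at both ends of the transition.

For $j+k<\delta L$, the ratio of probabilities is bounded by Lemma 1. These terms sum to at most $CL^2/(\sigma_x\sigma_y)$.

For $j+k\ge\delta L$, the product of powers is at most $e^{-2\delta(\sigma_e-1)}$. Each value of $j+k$ occurs at most $N$ times, the numerators sum to at most 1 over these values, and $P(\Sigma=N)\ge cL^{1-\gamma}$. These terms sum to at most $CL^\gamma e^{-2\delta\sigma_e}$. Altogether,
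$$\frac{\mathcal E_e(f)}{\pi[f_0^2]}\le C\big((\sigma_x-\sigma_y)^2+\mathbf 1_{e\in\partial B}\big)\Big(\frac1{\sigma_x\sigma_y}+L^{\gamma-2}e^{-2\delta\sigma_e}\,\mathbf 1_{e\not\subset B}\Big).\tag{8}$$

There are three contributions to the sum of (8) over edges.

- *The term $(\sigma_x-\sigma_y)^2$ for $e\not\subset B$.* At both endpoints $\sigma=\min\{L+1,v^{-r}\}$, so $|\sigma_x-\sigma_y|\le C\sigma_e^{1+1/r}|\nabla_ev|$. Since $\sigma_e^{2/r}\le CL^{\gamma-2}$ and $\sigma_e^{2+2/r}e^{-2\delta\sigma_e}\le C$, the total is at most $CL^{\gamma-2}I(v)\le CL^{\gamma-2}/R$.
- *The term $\mathbf 1_{e\in\partial B}$.* There are boundedly many such edges, and on them $\sigma_e\ge cR$. Each contributes at most $CL^{\gamma-2}/\sigma_e\le CL^{\gamma-2}/R$.
- *Edges inside $B$.* If $R\ge2(r+1)(L+1)^{1/r}$, then $\sigma$ is constant on $B$ and these edges contribute nothing. Otherwise each contributes at most $C\max(\sigma_x/\sigma_y,\sigma_y/\sigma_x)\le CL^{1/r}\le CL^{2/r}/R\le CL^{\gamma-2}/R$.

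With (7), this gives $\mathcal E(f)\le CL^{\gamma-2}R^{-1}\,{\rm Var}_\pi f$. Theorem 1 is proved. ∎

### 3.6 The time to stationarity

*Proof of Theorem 2(a).* Let $\mathcal A=\{\max_x\eta_x\ge(\rho-\rho_c)L\}$. The law $\nu$ lies in the domain of attraction of a nondegenerate centred stable or normal law [15]. So $L-1$ independent $\nu$-variables have sum at most $\rho_cL-1$, and maximum below $\delta L$, with probability at least $c$. The argument for the lower bound in Lemma 1, together with the upper bound there, gives $\pi(\mathcal A)\ge c$.

If $f$ vanishes on $\mathcal A$, then ${\rm Var}_\pi f\ge\pi(\mathcal A)\pi[f^2]$. The process killed on $\mathcal A$ therefore has lowest eigenvalue at least $c/t_{\rm rel}$. This gives $P(T_{SS}>t)\le e^{H-ct/t_{\rm rel}}$, and integration over $t$ proves the bound. Finally, $\pi(\eta)\ge\prod_x\nu(\eta_x)\ge e^{-CL}$ for every $\eta$. ∎

*Proof of Theorem 2(b).* Let $\mathcal L$ be the generator and $\nabla^2$ the graph Laplacian. The terms $\eta_x^\gamma\eta_y^\gamma$ cancel in the net current, so
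$$\mathcal L\eta_x=d\sum_{y\sim x}(\eta_y^\gamma-\eta_x^\gamma).$$
Put $J_t(x)=E\int_0^t\eta_x(s)^\gamma ds$. Then
$$\partial_tJ_t(x)\le N^{\gamma-1}E\eta_x(t)\le N^{\gamma-1}\big(\rho+d\,\nabla^2J_t(x)\big).$$
The maximum principle gives
$$J_t(x)\le\rho N^{\gamma-1}t.\tag{9}$$

For $e=\{x,y\}$ let $c_e=c(\eta,x,y)+c(\eta,y,x)$. Jumps across $e$ contribute $-c_e+d(\eta_x^\gamma-\eta_y^\gamma)(\eta_x-\eta_y)$ to $\mathcal L(\eta_x\eta_y)$. Jumps across the adjacent edges contribute at most $dN\eta_z^\gamma$ for each neighbour $z$ of $x$ or $y$. Initially $E\eta_x\eta_y\le\rho^2$, and the product is never negative. So (9) implies
$$E\int_0^tc_e\,ds\le\rho^2+CL^\gamma t.\tag{10}$$

Let $h$ equal 1 on $A_i$, vanish outside $U_i$, and be harmonic elsewhere. Its energy is the conductance $\mathcal C_i$, and $\sum_x|\nabla^2h(x)|=2\mathcal C_i$. The process $Z=\sum_xh(x)\eta_x$ decomposes as
$$Z_t=Z_0+d\int_0^t\sum_x\eta_x^\gamma\,\nabla^2h(x)\,ds+M_t,$$
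where $M$ is a martingale. By (9), the drift has expected total variation at most $C\mathcal C_iL^{\gamma-1}t$. By (10), $EM_t^2\le\mathcal C_i(\rho^2+CL^\gamma t)$.

Hoeffding's inequality gives $Z_0\le(\rho-\rho_c)L/2$, except with probability $e^{-cL}$. This error is at most $C\mathcal C_iL^{-2}$, because $\mathcal C_i\ge1/L$. A full condensate in $A_i$ forces $Z\ge(\rho-\rho_c)L$. By the inequalities of Markov and Doob, this happens before time $t$ with probability at most $C\mathcal C_i(L^{\gamma-2}t+L^{-2})$. Sum over $i$. ∎

### 3.7 Random trees

*Proof of Corollary 2.* Divide distances by $\sqrt L$ and give the sites equal mass. The tree then converges in distribution, in the Gromov–Hausdorff–Prokhorov sense, to a multiple of the Brownian continuum random tree [16,17]. The limit is compact, has positive diameter and has no atoms. On a tree $R$ is the diameter, so $R/\sqrt L$ is tight in $(0,\infty)$. The first claim now follows from Corollary 1.

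Fix $\epsilon>0$. The same convergence provides $\beta>0$ and $n_0$ such that, with $r=\lfloor\beta\sqrt L\rfloor$ and $L$ large, both of the following hold with probability at least $1-\epsilon$:

- every ball of radius $3r$ has at most $\epsilon_0L$ sites;
- every set of sites at mutual distances at least $r$ has at most $n_0$ elements.

Cover the tree by at most $n_0$ balls $A_i$ of radius $r$, and let $U_i$ be the concentric balls of radius $3r$. Root the tree at the centre of $A_i$. At most $n_0$ sites at depth $2r$ have a descendant at depth $3r$.

Take the function that equals 1 up to depth $r$, decreases linearly to 0 between depths $r$ and $2r$ along the paths to these sites, and is constant on all branches leaving those paths. It vanishes outside $U_i$ and has energy at most $n_0/r$. Thus $\mathcal C\le n_0^2/r$, and Theorem 2(b) gives
$$\limsup_{L\to\infty}P(T_{SS}\le sL^{5/2-\gamma})\le\epsilon+C_\epsilon s.$$
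Let $s\to0$ and then $\epsilon\to0$. ∎

## 4 Summary and discussion

On any connected graph of bounded degree, and at any supercritical density, the relaxation time vanishes exactly when $R=o(L^{\gamma-2})$. Three mechanisms enter the proof:

- **Nucleation** takes place in many regions in parallel and contributes $1/L$.
- **Coarsening** of clusters of size $m$ contributes at most $R_\zeta m^{3+\zeta-\gamma}/L$, when they carry a finite fraction of the mass.
- **The motion of the condensate** must reach the least accessible site and contributes $RL^{2-\gamma}$.

The thresholds 3 and 2 of [5] are the extreme cases $R\asymp L$ and $R=L^{o(1)}$. Bottlenecks can suppress explosion for $2<\gamma\le3$, but they cannot stop the relaxation time from vanishing for $\gamma>3$. Critical random trees lie halfway between the lattice cases.

The proof of Theorem 1 uses the rates only through reversibility and the estimates $w(n)\asymp(1+n)^{-\gamma}$ and $a(n)\asymp1$. It therefore also covers the symmetric version of the rates in [3]. By comparison of Dirichlet forms, it extends to symmetric edge weights bounded above and below.

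Two matters are not settled here. For $3\le\gamma\le4$ on a general graph, our bounds decide whether $t_{\rm rel}$ vanishes but need not match in order. Also, homogeneous states have $H$ of order $L$, so Theorem 2(a) does not determine $T_{SS}$ for them. The logarithmic laws proposed in [5] would require control of the rare fluctuation that creates the first large cluster, which the spectral gap does not provide.
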